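\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\reg}{reg}

\title{\vspace{-1cm} A short proof that dense regular oriented graphs\\ have many Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Hamilton decomposition of a directed graph is a set of Hamilton cycles which together use every edge exactly once. K\"uhn and Osthus showed that, for fixed $c>3/8$ and large $n$, every $cn$-regular oriented graph on $n$ vertices has such a decomposition. Ferber, Long and Sudakov then showed that it has $n^{(1-o(1))cn^2}$ of them. We give a short proof of this count. It rests on an elementary switching argument, which merges cycles of a $1$-factor using a bounded number of edges of a robust outexpander. The same proof gives the result of Ferber, Long and Sudakov on packing Hamilton cycles in oriented graphs that need not be regular.
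\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a digraph is a directed cycle containing all of its vertices, and a \emph{Hamilton decomposition} is a set of Hamilton cycles which together use every edge exactly once. A digraph with such a decomposition must be \emph{$r$-regular} for some $r$, meaning that all its indegrees and outdegrees equal $r$. Kelly conjectured that for tournaments regularity is also sufficient. K\"uhn and Osthus \cite{KO} proved this for large tournaments. Their result covers all sufficiently dense \emph{oriented graphs}, that is, digraphs with no cycle of length two.

\begin{thm}\label{Kelly}
For every $c>3/8$ and all sufficiently large $n$, every $cn$-regular oriented graph on $n$ vertices has a Hamilton decomposition.
\end{thm}

How many decompositions are there? If the cycles of a decomposition of an $r$-regular digraph are numbered, then the decomposition is determined by the induced numbering of the $r$ edges leaving each vertex. So there are at most $(r!)^n\leq n^{rn}$ of them. Ferber, Long and Sudakov \cite{FLS} proved that the exponent in this bound is asymptotically correct.

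\begin{thm}\label{count}
Fix $c>3/8$ and $\varepsilon>0$. For all sufficiently large $n$, every $cn$-regular oriented graph on $n$ vertices has at least $n^{(1-\varepsilon)cn^2}$ Hamilton decompositions.
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{count}. The proof in \cite{FLS} splits the graph into $\log^3n$ almost regular pieces, each with its own set of connecting vertices. The pieces are split again into bipartite graphs, which are made regular by adding artificial edges. Matchings with few artificial edges are then counted, assembled into path covers, and closed up using a Hamilton-connectivity theorem for oriented graphs.

We instead set aside one sparse regular expander $A$ and choose $1$-factors in the rest of the graph. Each $1$-factor is turned into a Hamilton cycle by taking $o(n)$ edges from $A$ and \emph{giving the discarded edges back to $A$}. This exchange preserves every degree of $A$, so there are no degree errors to control. It also preserves expansion, as only $o(n^2)$ edges move in total. The argument needs no random vertex partitions, no concentration inequalities, no upper bound on permanents, and no Hamiltonicity theorem for constructing the cycles which are counted.

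Since Theorem \ref{count} contains Theorem \ref{Kelly}, we rely on \cite{KO} to decompose the small proportion of edges left at the end, as does \cite{FLS}. From that work we need only the existence of one decomposition of the leftover.

The closest earlier argument is that of Glebov, Luria and Sudakov \cite{GLS} for undirected graphs, and our outline is theirs: count factors with few cycles using permanents, as in \cite{FK,FKS}, alter each factor slightly, and finish with the K\"uhn--Osthus theorem. They alter factors by P\'osa rotations, which reverse paths and so do not apply to digraphs. They also use two reserved graphs and a separate procedure to restore regularity. Our contributions are the directed switching argument of Section \ref{sec:merge} and the exchange described above.

The proof also gives the second theorem of \cite{FLS}. An \emph{$r$-factor} of $G$ is a spanning $r$-regular subgraph. Write $\reg(G)$ for the largest $r$ such that $G$ has an $r$-factor; this bounds the number of edge-disjoint Hamilton cycles in $G$.

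\begin{thm}\label{pack}
Fix $c>3/8$ and $\varepsilon>0$. For all sufficiently large $n$, every $n$-vertex oriented graph $G$ whose indegrees and outdegrees are all at least $cn$ has at least $(1-\varepsilon)\reg(G)$ edge-disjoint Hamilton cycles.
\end{thm}

{\bf Notation:} Digraphs have no parallel edges, and no loops unless stated otherwise. They all have the same vertex set $V$ of size $n$, and we identify them with their edge sets. We write $\delta^0(G)$ for the smallest indegree or outdegree in $G$. For $S,T\subseteq V$, not necessarily disjoint, $e_G(S,T)$ is the number of edges $uv\in G$ with $u\in S$ and $v\in T$. Asymptotic notation refers to $n\to\infty$ with all constants fixed. Throughout the paper
$$s:=\lceil n/\sqrt{\log n}\rceil .$$
All we use about $s$ is that $s=o(n)$ and that $n^s$ grows faster than $C^n$ for every constant $C$.

\section{Tools}

Apart from Hall's theorem, and its consequence that a regular digraph splits into $1$-factors, we quote four results.

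\subsection{Robust outexpanders}

The following notion is due to K\"uhn, Osthus and Treglown \cite{KOT}.

\begin{dfn}
Let $0<\nu\leq\tau<1$. For a digraph $G$ and $S\subseteq V$, let $RN_{\nu,G}(S)$ be the set of vertices with at least $\nu n$ inneighbours in $S$. We call $G$ a \emph{robust $(\nu,\tau)$-outexpander} if $|RN_{\nu,G}(S)|\geq |S|+\nu n$ whenever $\tau n\leq|S|\leq(1-\tau)n$.
\end{dfn}

This property survives adding edges, decreasing $\nu$ and increasing $\tau$. K\"uhn and Osthus obtain Theorem \ref{Kelly} by combining the next two statements \cite[Lemma 13.1 and Theorem 1.2]{KO}. The first is proved by an elementary edge count.

\begin{lem}\label{38}
For every $c>3/8$ and $0<\tau<1$ there is $0<\nu\leq\tau$ such that, for large $n$, every oriented graph $G$ with $\delta^0(G)\geq cn$ is a robust $(\nu,\tau)$-outexpander.
\end{lem}

\begin{thm}\label{KO}
For every $\alpha>0$ there is $\tau>0$ such that, for every $0<\nu\leq\tau$ and large $n$, every regular robust $(\nu,\tau)$-outexpander of degree at least $\alpha n$ has a Hamilton decomposition.
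\end{thm}

\subsection{Complete partite hypergraphs}

We use the following classical theorem of Erd\H{o}s \cite{Erdos}.

\begin{thm}\label{box}
For every $m\in\mathbb N$ and $\eta>0$ there is $L\in\mathbb N$ with the following property. If $B_1,\ldots,B_m$ are disjoint sets of size $L$, then every subset of $B_1\times\cdots\times B_m$ of size at least $\eta L^m$ contains a product $U_1\times\cdots\times U_m$ with $|U_i|=3$ for all $i$.
\end{thm}

\subsection{Factors with few cycles}

The permanent of the adjacency matrix of a digraph counts its $1$-factors. Hence the van der Waerden bound, proved by Egorychev \cite{Ego} and Falikman \cite{Fal}, gives the following.

\begin{thm}\label{VDW}
Every $d$-regular digraph has at least $d^nn!/n^n\geq(d/e)^n$ distinct $1$-factors.
\end{thm}

\begin{lem}\label{few}
Fix $\alpha>0$ and let $n$ be large. Every regular digraph of degree at least $\alpha n$ has at least $n^{n-s}$ distinct $1$-factors with at most $s$ cycles.
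\end{lem}

\begin{proof}
Given a $1$-factor with more than $s$ cycles, choose $s$ vertices on different cycles and record the successors of the other $n-s$ vertices. The recorded edges form some cycles and $s$ paths, and closing each path recovers the factor. So there are at most $2^nn^{n-s}$ such factors. By Theorem \ref{VDW}, the total number of $1$-factors is at least $(\alpha n/e)^n\geq(2^n+1)n^{n-s}$.
\end{proof}

\section{Turning a $1$-factor into a Hamilton cycle}\label{sec:merge}

If edges $uw$ and $u'w'$ lie on different cycles of a $1$-factor, then replacing them by $uw'$ and $u'w$ merges the two cycles. We call this a \emph{switch}. The digraph from which we take new edges may offer no switch for the given factor. We therefore first reroute the factor through a ring of small complete bipartite graphs, inside which all switches are available.

\begin{lem}\label{merge}
For every $\nu>0$ there is $K=K(\nu)$ such that the following holds for large $n$. Let $A$ be a robust $(\nu,\tau)$-outexpander with $\delta^0(A)\geq2\tau n$, where $\tau\geq\nu$. Let $F$ be a $1$-regular digraph on $V$ with at most $s$ cycles. Then $A\cup F$ contains a Hamilton cycle $C$ with $|C\setminus F|\leq Ks$.
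\end{lem}

That $A$ itself is Hamiltonian was proved in \cite{KOT}, and without the regularity lemma in \cite{LP,DeB}; we do not use these results. The walks in Step 1 below are the shifted walks of Kelly, K\"uhn and Osthus \cite{KKO}, and finding them by iterating robust neighbourhoods is standard. Step 4 is a bounded-size relative of the method of merging cycles by rechoosing matchings between regularity clusters, used in \cite{KO,OS}.

\begin{proof}
Set $k=\lceil1/\nu\rceil$, $m=3k$ and $K=3m$. Suppose that $F$ has at least two cycles. We will find a $1$-factor $F'$ of $A\cup F$ with fewer cycles than $F$ and with $|F'\setminus F|\leq K$. As $F$ is not required to be edge-disjoint from $A$, repeating this at most $s$ times proves the lemma.

Write $v^+$ for the successor of $v$ in $F$, and $S^+=\{v^+:v\in S\}$. Let $Z$ be a shortest cycle of $F$, so that $Z$ has at most $n/2$ vertices, and fix a vertex $x$ of $Z$.\vspace{1.5mm}

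\noindent\textbf{Step 1.} Finding many closed walks.\vspace{1mm}

Let $\Gamma$ be the digraph, possibly with loops, in which $u\to v$ if and only if $uv^+\in A$. Then $\delta^0(\Gamma)=\delta^0(A)$ and $RN_{\nu,\Gamma}(S)^+=RN_{\nu,A}(S)$ for all $S$, so $\Gamma$ is also a robust $(\nu,\tau)$-outexpander.

For a vertex $u$, let $R_1$ be its outneighbourhood in $\Gamma$ and let $R_{j+1}=RN_{\nu,\Gamma}(R_j)$. These sets start with size at least $2\tau n$, and grow by at least $\nu n$ at each step until their size exceeds $(1-\tau)n$. Once $|R_j|>(1-\tau)n$, every vertex has at least $\tau n\geq\nu n$ inneighbours in $R_j$, so $R_{j+1}=V$. Hence $R_k=V$. Tracing backwards through $R_{k-1},\ldots,R_1$, we find at least $(\nu n)^{k-1}$ walks of length $k$ in $\Gamma$ from $u$ to any given vertex.

Call $(v_1,\ldots,v_m)\in V^m$ \emph{good} if
$$v_1\to v_2\to\cdots\to v_m\to v_1,\qquad x\to v_k,\qquad v_{2k}\to x,\qquad v_m\notin V(Z).$$
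There are at least $\nu n$ choices for each of $v_k$, $v_{2k}$ and $v_m$. Joining them by three walks of length $k$ gives at least $(\nu n)^m$ good sequences.\vspace{1.5mm}

\noindent\textbf{Step 2.} Blowing up a closed walk inside short paths of $F$.\vspace{1mm}

Take $L$ from Theorem \ref{box} with $\eta=\nu^m/2$. Choose vertex-disjoint paths of $F$ with $L$ vertices each, which avoid $x$ and cover all but at most $L$ vertices of each cycle. Call these paths \emph{blocks}. At most $mLsn^{m-1}$ sequences in $V^m$ have a term outside all blocks, and at most $m^2Ln^{m-1}$ have two terms in the same block. Both numbers are $o(n^m)$, so at least $\eta n^m$ good sequences have their terms in $m$ distinct blocks.

There are at most $(n/L)^m$ sequences of $m$ blocks. Thus for some distinct blocks $B_1,\ldots,B_m$, at least $\eta L^m$ good sequences have $v_i\in V(B_i)$ for all $i$. By Theorem \ref{box} there are sets $U_i\subseteq V(B_i)$ of size $3$ such that every sequence in $U_1\times\cdots\times U_m$ is good. To make room for $x$, discard vertices so that
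$$|U_i|=3\ \text{ for } k\leq i\leq2k,\qquad |U_i|=2\ \text{ otherwise}.$$
Let $U=\{x\}\cup U_1\cup\cdots\cup U_m$. Since $x$ lies on $Z$ and $U_m$ avoids $Z$, the set $U$ meets at least two cycles of $F$.\vspace{1.5mm}

\noindent\textbf{Step 3.} Rerouting $F$.\vspace{1mm}

With indices modulo $m$, put $X_i=U_{i-1}$ and $Y_i=U_i^+$, with the two exceptions
$$X_k=U_{k-1}\cup\{x\},\qquad Y_{2k+1}=U_{2k+1}^+\cup\{x^+\}.$$
The sets $X_i$ partition $U$ and the sets $Y_i$ partition $U^+$. We have $|X_i|=|Y_i|=3$ for $k\leq i\leq2k+1$, and $|X_i|=|Y_i|=2$ otherwise. By the definition of a good sequence, $A$ contains every edge from $X_i$ to $Y_i$.

Delete from $F$ the edges $uu^+$ with $u\in U$, and for each $i$ add a perfect matching from $X_i$ to $Y_i$. Any choice of matchings gives a $1$-factor $F'$ of $A\cup F$ with $|F'\setminus F|\leq3m$. Choose them so that $F'$ has as few cycles as possible.\vspace{1.5mm}

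\noindent\textbf{Step 4.} Showing that $U$ lies on one cycle of $F'$.\vspace{1mm}

For each $i$, the matching from $X_i$ to $Y_i$ lies on a single cycle of $F'$, as otherwise a switch within it would reduce the number of cycles. Let $a$ and $b$ be the first and second vertices of $U_i$ along $B_i$. No vertex strictly between them belongs to $U$, so the subpath of $B_i$ from $a^+$ to $b$ (possibly a single vertex) survives in $F'$. It joins $a^+\in Y_i$ to $b\in X_{i+1}$. Hence consecutive matchings lie on the same cycle, and so all of $U$ lies on one cycle of $F'$.

The cycles avoiding $U$ are the same in $F$ and $F'$. As $U$ meets at least two cycles of $F$, the factor $F'$ has fewer cycles than $F$.
\end{proof}

\section{Sparse expanding subgraphs}

We obtain the reserved expander by keeping a random set of factors from a $1$-factorisation. Random sets of colour classes were studied by Alon, Pokrovskiy and Sudakov \cite{APS}, and Cheng and Sgueglia \cite{CS} used them to obtain a regular robust expander in $K_n$. For us the four-cycle count from the theory of quasirandom graphs \cite{CGW} is enough.

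\begin{lem}\label{sparse}
For every $0<p<1$, every digraph $G$ has a spanning subgraph $A$, which is regular if $G$ is regular, such that
$$|e_A(S,T)-p\,e_G(S,T)|\leq2n^{7/4}\quad\text{for all } S,T\subseteq V.$$
\end{lem}

\begin{proof}
Partition the edges of $G$ into classes: into $1$-factors if $G$ is regular, and into single edges otherwise. Form $A$ by keeping each class independently with probability $p$. Let $M_{uv}=\mathbf 1_{uv\in A}-p\mathbf 1_{uv\in G}$, which has mean zero and absolute value at most $1$, and let
$$Q=\sum_{u,u'}\Big(\sum_vM_{uv}M_{u'v}\Big)^2=\sum_{u,u',v,v'}M_{uv}M_{u'v}M_{uv'}M_{u'v'}.$$
At most $2n^3$ terms have $u=u'$ or $v=v'$. In any other term, neither $u'v$ nor $uv'$ can share a class with $uv$. Such a term therefore has mean zero unless $uv$ and $u'v'$ are edges in the same class, and given $u,v,u'$ this holds for at most one $v'$. So $\mathbb E[Q]\leq3n^3$, and we fix an outcome with $Q\leq3n^3$. Two applications of the Cauchy--Schwarz inequality give
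\[\Big(\sum_{v\in T}\sum_{u\in S}M_{uv}\Big)^2\leq n\sum_{v\in V}\Big(\sum_{u\in S}M_{uv}\Big)^2=n\sum_{u,u'\in S}\sum_{v\in V}M_{uv}M_{u'v}\leq n^2\sqrt Q\leq4n^{7/2}.\qedhere\]
\end{proof}

Such an estimate guarantees expansion, even after $o(n^2)$ arbitrary edges are deleted.

\begin{obs}\label{stable}
Let $G$ be a robust $(\nu,\tau)$-outexpander and let $0<p<1$. If a digraph $H$ satisfies $e_H(S,T)\geq p\,e_G(S,T)-p\nu^2n^2/4$ for all $S,T\subseteq V$, then $H$ is a robust $(p\nu/2,\tau)$-outexpander.
\end{obs}

\begin{proof}
Let $\tau n\leq|S|\leq(1-\tau)n$ and $T=RN_{\nu,G}(S)\setminus RN_{p\nu/2,H}(S)$. Each vertex of $T$ contributes at least $p\nu n/2$ to $p\,e_G(S,T)-e_H(S,T)$. Hence $|T|\leq\nu n/2$, and $|RN_{p\nu/2,H}(S)|\geq|S|+\nu n/2$.
\end{proof}

\section{Counting almost Hamilton decompositions}

Both theorems will follow from the next lemma, whose proof does not use Theorem \ref{KO}. For Theorem \ref{count} only the case $D=G$ is needed.

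\begin{lem}\label{almost}
Fix $\alpha>0$, $0<p<1/3$ and $0<\nu\leq\tau\leq p\alpha/4$, and let $n$ be large. Let $G$ be a robust $(\nu,\tau)$-outexpander with an $r$-factor $D$, where $r\geq\alpha n$, and put $t=\lceil(1-3p)r\rceil$. Then there are at least $n^{(1-o(1))tn}$ sequences $(C_1,\ldots,C_t)$ of edge-disjoint Hamilton cycles of $G$ for which $G\setminus(C_1\cup\cdots\cup C_t)$ is a robust $(p\nu/2,\tau)$-outexpander.
\end{lem}

\begin{proof}
Let $K=K(p\nu/2)$ be given by Lemma \ref{merge}.\vspace{1.5mm}

\noindent\textbf{Step 1.} Reserving an expander.\vspace{1mm}

Apply Lemma \ref{sparse} to $D$ and to $G\setminus D$, and let $A_0$ be the union of the two subgraphs obtained. Then
\begin{equation}\label{cut}
e_{A_0}(S,T)\geq p\,e_G(S,T)-4n^{7/4}\quad\text{for all } S,T\subseteq V.
\end{equation}
The digraph $A_0\cap D$ is regular, and taking $S=T=V$ in Lemma \ref{sparse} shows that its degree is within $2n^{3/4}$ of $pr$. So $\delta^0(A_0)\geq pr/2\geq2\tau n$, and $D\setminus A_0$ is regular of degree at least $(1-2p)r$.\vspace{1.5mm}

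\noindent\textbf{Step 2.} Choosing $1$-factors.\vspace{1mm}

Choose edge-disjoint $1$-factors $F_1,\ldots,F_t$ of $D\setminus A_0$ in turn, each with at most $s$ cycles. Before each choice, the unused edges of $D\setminus A_0$ form a regular digraph of degree at least $(1-2p)r-(t-1)\geq p\alpha n$. By Lemma \ref{few} there are at least $n^{(n-s)t}$ possible sequences $(F_1,\ldots,F_t)$.\vspace{1.5mm}

\noindent\textbf{Step 3.} Exchanging edges with the expander.\vspace{1mm}

Fix one such sequence. We construct Hamilton cycles $C_1,\ldots,C_t$ and digraphs $A_1,\ldots,A_t$ such that, for $0\leq i\leq t$,
\begin{enumerate}[(a)]
\item $A_0\cup F_1\cup\cdots\cup F_i$ is the edge-disjoint union of $A_i,C_1,\ldots,C_i$;
\item $|A_0\setminus A_i|\leq iKs$.
\end{enumerate}
Both statements are trivial for $i=0$. Suppose that they hold for some $i\leq t$. By (a), every vertex has the same indegree and outdegree in $A_i$ as in $A_0$, so $\delta^0(A_i)\geq2\tau n$. By (b), $A_i$ misses at most $nKs=o(n^2)$ edges of $A_0$. So \eqref{cut} and Observation \ref{stable} show that $A_i$ is a robust $(p\nu/2,\tau)$-outexpander. If $i<t$, then Lemma \ref{merge} gives a Hamilton cycle $C_{i+1}\subseteq A_i\cup F_{i+1}$ with $|C_{i+1}\setminus F_{i+1}|\leq Ks$. We set
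$$A_{i+1}=(A_i\cup F_{i+1})\setminus C_{i+1}.$$
As $F_{i+1}$ is edge-disjoint from $A_0\cup F_1\cup\cdots\cup F_i$, both (a) and (b) hold for $i+1$.

At the end, $G\setminus(C_1\cup\cdots\cup C_t)$ contains $A_t$, so it is a robust $(p\nu/2,\tau)$-outexpander.\vspace{1.5mm}

\noindent\textbf{Step 4.} Counting the outcomes.\vspace{1mm}

The factor $F_i$ is obtained from $C_i$ by changing the successors of at most $Ks$ vertices. Given $C_i$, there are therefore at most $n^{2Ks}$ possibilities for $F_i$. So the number of distinct sequences $(C_1,\ldots,C_t)$ is at least $n^{(n-s-2Ks)t}=n^{(1-o(1))tn}$.
\end{proof}

\section{Proofs of Theorems \ref{count} and \ref{pack}}

In both proofs we may assume that $\varepsilon<1$, and we put $p=\varepsilon/4$.

\begin{proof}[Proof of Theorem \ref{count}]
Let $G$ be an $r$-regular oriented graph with $r=cn$. Let $\tau$ be given by Theorem \ref{KO} with $pc$ in place of $\alpha$, and decrease it if necessary so that $\tau\leq pc/4$. By Lemma \ref{38}, $G$ is a robust $(\nu,\tau)$-outexpander for some constant $0<\nu\leq\tau$.

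Apply Lemma \ref{almost} with $\alpha=c$ and $D=G$. Each resulting sequence $(C_1,\ldots,C_t)$ leaves a robust $(p\nu/2,\tau)$-outexpander which is regular of degree $r-t\geq pcn$. By Theorem \ref{KO}, the sequence extends to a Hamilton decomposition of $G$. A given decomposition extends at most $r^t\leq n^t$ sequences. Since $t\geq(1-3\varepsilon/4)cn$, the number of Hamilton decompositions of $G$ is at least
\[n^{(1-o(1))tn-t}\geq n^{(1-\varepsilon)cn^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pack}]
Let $\alpha=(c-3/8)/2$. We first check that $\reg(G)\geq\alpha n$. Deleting fewer than $\alpha n$ edge-disjoint $1$-factors from $G$ leaves an oriented graph $G'$ with $\delta^0(G')\geq(3/8+\alpha)n$. Every set $S$ has at least $|S|$ outneighbours in $G'$: this follows from Lemma \ref{38} if $n/4\leq|S|\leq3n/4$, and from the degree bound otherwise. By Hall's theorem $G'$ has a further $1$-factor. Hence $\reg(G)\geq\alpha n$.

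Now take $\tau=p\alpha/4$ and $\nu$ from Lemma \ref{38}. Lemma \ref{almost} with $r=\reg(G)$ gives $t\geq(1-\varepsilon)\reg(G)$ edge-disjoint Hamilton cycles.
\end{proof}

\section{Concluding remarks}

The hypothesis that $G$ is oriented with $c>3/8$ entered the proof of Theorem \ref{count} only through Lemma \ref{38}. So for any $c,\varepsilon>0$ the same bound holds for every large $cn$-regular robust $(\nu,\tau)$-outexpander, provided that $\tau$ is small in terms of $c$ and $\varepsilon$ and that $\nu>0$ is fixed. Lemma \ref{almost} also gives a regularity-free proof of the approximate decomposition theorem of Osthus and Staden \cite{OS}, in the form where $\tau$ may depend on the proportion of uncovered edges.

The form of the K\"uhn--Osthus result used in \cite{FLS} provides a sparse regular absorber, whose union with any edge-disjoint regular subgraph of degree at most $\delta n$ has a Hamilton decomposition. This can replace Theorem \ref{KO} in our proof: remove the absorber first, and apply Lemma \ref{almost} to the remaining regular oriented graph with $p$ so small that $3p\leq\delta$. Thus the simplification does not depend on quoting more from \cite{KO} than the original proof does.

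Ferber, Long and Sudakov conjectured that the number of decompositions in Theorem \ref{count} is $\big((1+o(1))r/e^2\big)^{rn}$, where $r=cn$. Our argument does not reach this precision, since it counts only one decomposition of a leftover of linear degree.

\end{document}
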